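\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Free}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\fL}{\mathfrak L}
\newcommand{\BS}{\overline{BS}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\hgt}{\operatorname{ht}}

\title[Exact dimensions in the space of marked groups]{Exact dimensions in the space of marked groups: hyperbolic groups and limits of Baumslag-Solitar groups}
\author{Claude}
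\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the space of marked groups on $k\ge2$ generators has infinite Hausdorff dimension, and that its critical parameter in the power-exponential scale is $\frac12\log(2k-1)$. The same holds for the closure of the torsion-free hyperbolic groups. We also compute, for every $m$, the Hausdorff dimension of the set of limits of the Baumslag-Solitar groups $BS(m,n)$. For $|m|\ge 9$ it is half the logarithm of the tribonacci constant.
\end{abstract}

\maketitle

\section*{Introduction}

The space $\G_k$ of marked groups on $k$ generators is a compact ultrametric space whose dimensions measure how freely the relations of a group can be prescribed. Guyot \cite{Guy07} proved that its box-counting dimension is infinite for $k\ge2$. His examples form a countable set, so they give no information on Hausdorff dimension.

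Let $BS(m,n)=\langle a,b\mid ab^ma^{-1}=b^n\rangle$ with $|m|\ge2$. When $|n|\to\infty$ and $n$ tends to an $m$-adic integer $\xi$, these groups converge in $\G_2$ to a group $\BS(m,\xi)$ \cite{GS08}. Write $Z_m$ for the set of these limits, and $Z_m^\times$ for the subset where $\xi$ is invertible. Guyot and Stalder \cite[Sec.~6]{GS12} proved that
\[
\frac{\log|m|}{2(|m|+1)}\le\dim_H Z_m^\times\le\frac{\log|m|}{2},
\qquad\text{whence}\qquad \dim_H\G_2\ge\frac{\log 2}{6}.
\]
To our knowledge these bounds have not been improved. The same paper leaves open whether the closure of the non-elementary hyperbolic groups, studied by Champetier \cite{Cha00}, has positive Hausdorff dimension. We replace both estimates by exact values and answer this question.

\paragraph{Results}
Let $\mathcal H_k\subset\G_k$ be the closure of the set of non-elementary torsion-free hyperbolic groups. Spaces of infinite dimension can be compared by means of the gauges $r\mapsto\exp(-r^{-s})$. Following Kloeckner \cite{Klo12}, we denote by $\crit X$ the value of $s$ at which the corresponding Hausdorff measure of $X$ drops to zero.

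\begin{Atheorem}[Cor.~\ref{CorCrit}]\label{ThA}
For every $k\ge2$ we have $\dim_H\mathcal H_k=\dim_H\G_k=\infty$. More precisely,
\[
\crit\mathcal H_k=\crit\G_k=\tfrac12\log(2k-1).
\]
\end{Atheorem}

The proof produces a minimal presentation with $(2k-1)^{(1/2-\varepsilon)n}$ relators of length at most $n$, for all large $n$ at once (Th.~\ref{ThRel}). That infinite minimal presentations give Cantor sets of marked groups is well known, see \cite{BCGS14}. The exponent $1/2$ is the critical density of Gromov's random groups \cite{Gro93,Oll04}, and we borrow Ollivier's device of sorting the relators of a diagram by multiplicity. The additional difficulty here is that relators of all lengths are present. In place of the local-to-global principle we use planar separators. Cutting diagrams into small planar pieces has also been used by Mghirbi and Douglas to bound areas; see the account in \cite[Sec.~7]{BLMM26}.

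For our second result, set
\[
D(t)=\arsinh t+t\arsinh(1/t)\qquad(t>0),
\]
and let $\tau=1.839\dots$ be the real root of $X^3-X^2-X-1$. The function $D$ increases from $0$ to $\infty$.

\begin{Atheorem}[Th.~\ref{ThDim} and Cor.~\ref{CorAll}]\label{ThB}
Let $|m|\ge2$ and define $t_m$ by $D(t_m)=\log|m|$. Then
\[
\dim_H Z_m=\dim_H Z_m^\times=
\begin{cases}
\dfrac{\log|m|}{2(2+t_m)}&\text{if }|m|\le8,\\[2ex]
\dfrac{\log\tau}{2}&\text{if }|m|\ge9.
\end{cases}
\]
\end{Atheorem}

Thus the dimension is eventually constant, whereas the two earlier bounds tend to $0$ and to $\infty$. Its approximate values are as follows.
\[
\begin{array}{c|cccccccc}
|m|&2&3&4&5&6&7&8&\ge9\\ \hline
\dim_H Z_m&0.1565&0.2260&0.2628&0.2836&0.2953&0.3016&0.3043&0.3047
\end{array}
\]

Starting from the HNN decomposition found in \cite{GS12}, we determine the distance between two limits up to a constant factor (Pr.~\ref{PropDist}). This turns Theorem \ref{ThB} into a problem on $m$-adic zeros of power series with small integer coefficients. The lower bound uses the transversality method of Pollicott and Simon \cite{PS95}. Our series may have multiple zeros, so we apply it to successive derivatives; transversality of higher order appears in a different way in Hochman's work \cite{Hoc14}.

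\section{Background}\label{SecBack}

\subsection{Marked groups and Hausdorff measures}
A point of $\G_k$ is a quotient of the free group $\Free_k$, marked by the images of the free generators. The distance between two distinct points is $d=e^{-\nu}$, where $\nu$ is the least length of a word that is trivial in exactly one of them.

Let $\varphi_s(r)=\exp(-r^{-s})$. For a metric space $X$, let $\crit X$ be the supremum of the $s>0$ such that $X$ has positive Hausdorff measure for the gauge $\varphi_s$ (and $0$ if there is no such $s$). Since $\varphi_s(r)=o(r^t)$ for all $t$, the condition $\crit X>0$ implies $\dim_HX=\infty$.

We use two standard facts.
\begin{itemize}
\item (Mass distribution principle) If a Borel probability measure $\mathbb P$ on $X$ satisfies $\mathbb P(U)\le C\varphi(\diam U)$ for all Borel sets $U$ of small diameter, then $X$ has positive Hausdorff measure for the gauge $\varphi$.
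\item (Frostman's lemma \cite[Th.~8.17]{Mat95}) If $X$ is compact and $\dim_HX>s$, there is a Borel probability measure on $X$ with $\mathbb P(U)\le C(\diam U)^s$ for all Borel sets $U$.
\end{itemize}

\subsection{The HNN decomposition of the limits}
As $\BS(-m,-\xi)=\BS(m,\xi)$ in $\G_2$, we always assume $m\ge2$. Let $\xi\in\Z_m=\prod_{p\mid m}\Z_p$. Define $s_i\in\Z_m$ and $r_i\in\{0,\dots,m-1\}$ by $s_0=1$ and $\xi s_{i-1}=ms_i+r_i$. Let $\fL_\xi$ be the additive subgroup of $\Z[X]$ generated by the polynomials
\[
P_0=m,\qquad P_i=XP_{i-1}-r_i\quad(i\ge1).
\]
Note that $\fL_\xi\subset\Z+X\fL_\xi$.

\begin{proposition}[{\cite[Pr.~2.1 and 2.9]{GS12}}]\label{PropHNN}
The group $\BS(m,\xi)$ is an HNN extension with stable letter $a$, abelian base $B\ni b$, and associated subgroups $H$ and $aHa^{-1}$. The assignment $a\mapsto(0,1)$, $b\mapsto(1,0)$ defines a homomorphism $\pi$ onto $\Z\wr\Z=\Z[X^{\pm1}]\rtimes\Z$. It is injective on $B$, and
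\[
\pi(B)=\Z+X\fL_\xi,\qquad\pi(H)=\fL_\xi,\qquad\pi(aHa^{-1})=X\fL_\xi .
\]
\end{proposition}

The map $\xi\mapsto\BS(m,\xi)$ is continuous, and it is injective on $\Z_m^\times$ \cite{GS08}.

\section{Independent relators}\label{SecRel}

In this section we prove Theorem \ref{ThA}. Fix $k\ge2$, put $q=2k-1$, and let $a,b$ be two of the free generators of $\Free_k$. For $S\subset\Free_k$, let $G_S$ be the marked group with set of relators $S$.

\begin{theorem}\label{ThRel}
Let $s<\frac12\log q$. There is a set $R\subset\Free_k$ with the following properties.
\begin{itemize}
\item[$(i)$] For all large $n$, it contains at least $e^{sn}$ words of length at most $n$.
\item[$(ii)$] No $r\in R$ is trivial in $G_{R\setminus\{r\}}$.
\item[$(iii)$] The map $S\mapsto G_S$ is continuous on $2^R$, and $G_S$ is a non-elementary torsion-free hyperbolic group for every finite $S\subset R$.
\end{itemize}
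\end{theorem}

\begin{corollary}\label{CorCrit}
We have $\crit\mathcal H_k=\crit\G_k=\frac12\log q$.
\end{corollary}

\begin{proof}
Let $0<s'<s<\frac12\log q$ and take $R$ as in Theorem \ref{ThRel}. Let $\mathbb P$ be the law of $G_S$, where $S$ contains each element of $R$ independently with probability $1/2$. By $(iii)$, it is supported on $\mathcal H_k$. By $(ii)$, a word $r\in R$ is trivial in $G_S$ if and only if $r\in S$. Hence, for large $n$, a set of diameter at most $e^{-n-1}$ has measure at most $2^{-e^{sn}}\le\varphi_{s'}(e^{-n-1})$. Thus $\crit\mathcal H_k\ge s'$.

Conversely, the relations of length at most $2n$ of a marked group are determined by the equivalence relation it induces on the ball of radius $n$ of $\Free_k$. This ball has $O(q^n)$ elements. So $\G_k$ is covered by $\exp(O(nq^n))$ sets of diameter at most $e^{-2n}$, and its $\varphi_s$-measure vanishes for $s>\frac12\log q$.
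\end{proof}

\subsection{The relators}
Choose integers $N\ge3$ and $g\ge1$ so large that, with $T=2g+58$,
\begin{equation}\label{EqChoice}
\Big(1-\frac2N\Big)\frac gT\log q>s .
\end{equation}
By the planar separator theorem \cite[Th.~2]{LT80}, there is an integer $K$ with the following property: from any planar graph on $F$ vertices one can remove at most $F/T$ vertices so that every remaining component has at most $K$ vertices.

A \emph{block} is a reduced word $a^Nu$, where $u$ begins and ends with letters other than $a^{\pm1}$ and contains neither $a^N$ nor $a^{-N}$. A product of blocks is cyclically reduced. As a cyclic word it does not contain $a^{-N}$, and it contains $a^N$ only at the beginnings of its blocks.

Choose the letters of $u$ from left to right, forbidding $a^{\pm1}$ in the first position, in the last one, and in those divisible by $N$. This gives at least $q^{y-N-y/N-2}$ blocks of length $y$. So, for large $y$, there are disjoint sets $\mathcal B_1,\dots,\mathcal B_T$ of blocks of length $y$, each of cardinality $V=\lceil q^{(1-2/N)y}\rceil$.

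\begin{lemma}\label{LemSparse}
For all large $y$, there is a set $R_y\subset\mathcal B_1\cdots\mathcal B_T$ of at least $V^g/2$ words such that any $n\le K$ distinct words of $R_y$ involve at least $(T-g)n$ distinct blocks.
\end{lemma}

\begin{proof}
Keep each of the $V^T$ words independently with probability $V^{g-T}$. The expected number of sets of $n$ kept words involving exactly $v$ blocks is $O(V^{v+(g-T)n})$, with a constant depending only on $K$ and $T$. This is $O(1/V)$ if $v<(T-g)n$. The number of kept words is binomial with mean $V^g$. Hence both requirements hold with probability tending to $1$.
\end{proof}

Fix $y_0>\max(4,N)$ such that the lemma applies to all $y\ge y_0$, and set $R=\bigcup_{y\ge y_0}R_y$. The elements of $R_y$ have length $Ty$, and we say that they have \emph{height} $y$. Property $(i)$ follows from \eqref{EqChoice}. Distinct relators remain distinct as cyclic words, even up to inversion, and no relator contains the same block twice.

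\subsection{An isoperimetric inequality}
A \emph{map} is a finite connected graph in the $2$-sphere, without vertices of degree one, whose edges are oriented and labelled by generators. At most one face is declared \emph{outer}. Every other face $f$ is \emph{inner}: its boundary must read a relator of $R$ from some vertex and in some direction, and $\hgt(f)$ denotes the height of this relator. The map is \emph{reduced} if no edge occupies the same position of the same relator in two distinct inner faces. A van Kampen diagram of minimal area for a non-empty cyclically reduced word is a reduced map \cite[Ch.~V]{LS77}.

\begin{proposition}\label{PropIso}
A reduced map with at least one inner face has an outer face. The perimeter of this face is at least $\sum_f\hgt(f)$, the sum being over the inner faces.
\end{proposition}

This is clear if the graph is a circle, so we fix a reduced map having a vertex of degree at least $3$. Such vertices cut the graph into \emph{arcs}. A \emph{match} is a subpath of an arc which is a block of an inner face on each of its two sides.

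The two faces of a match have the same height. They read the match in the same direction from opposite sides, so they are distinct. As the map is reduced, they bear different relators.

Consider an arc with inner faces on both sides, and let $y$ be the smaller of their heights. Any block of the face of height $y$ which lies in the arc, together with the next occurrence of $a^N$, is a match. Indeed, the occurrences of $a^N$ determine the direction of reading and the blocks of the other face. Therefore
\begin{equation}\label{EqArc}
\text{at most $2y+N\le3y$ edges of the arc lie outside matches.}
\end{equation}

\begin{lemma}\label{LemMatch}
Let $\cF$ be a set of inner faces. The matches between faces of $\cF$ have total length at most $(g+1)\sum_{f\in\cF}\hgt(f)$.
\end{lemma}

\begin{proof}
We may assume that $\cF$ consists of $F$ faces of the same height, and we must show that there are at most $(g+1)F$ matches. Join two faces if they share a match. The resulting graph is planar. Remove at most $F/T$ faces so that the components have at most $K$ faces. This destroys at most $F$ matches. It remains to see that a component with $F'\le K$ faces has at most $gF'$ matches.

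Let $n_r$ be the number of faces of the component bearing $r$, and let $S_j=\{r:n_r\ge j\}$. Fix a block $z$, and among the relators containing $z$ choose one with $n_r$ maximal. Every match labelled $z$ involves a face bearing another relator, and a face lies in at most one such match. So the number of matches labelled $z$ is at most
\[
\sum_{r\ni z}n_r-\max_{r\ni z}n_r=\sum_{j\ge1}\max\big(0,\ \#\{r\in S_j:r\ni z\}-1\big).
\]
Sum over $z$. For each $j$ we obtain $T|S_j|$ minus the number of blocks involved in $S_j$, which is at most $g|S_j|$ by Lemma \ref{LemSparse}. Finally, $\sum_j|S_j|=F'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropIso}]
For a graph in the sphere, possibly with loops and multiple edges, call a face \emph{short} if it is an open disc whose boundary walk has length at most $2$. If at most two faces are short, the graph has at most three times as many edges as vertices. To see this, we may assume that there is an edge. Join the components by new edges, which creates no short face, and apply Euler's formula.

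Let $\Gamma$ be the dual graph of the map, with one vertex for each face and one edge for each arc. It has no short face. Let $\Gamma_y$ be the subgraph induced on the inner faces of height at least $y$. The height of an edge between inner faces is the smaller height of its ends.

We claim that every short face of every $\Gamma_x$ contains the outer vertex of $\Gamma$ (so that there is no short face if there is no outer vertex). Otherwise, choose $x$ and a short face $U$ of $\Gamma_x$ without outer vertex, such that the set $\cF$ of vertices of $\Gamma$ inside $U$ is as small as possible. This set is non-empty, since $U$ is not a face of $\Gamma$, and its elements have height less than $x$. Let $F_y$ be the number of those of height at least $y$, and put
\[
\Sigma=\sum_{f\in\cF}\hgt(f)=\sum_{y\ge1}F_y .
\]
Suppose $F_y\ge1$ and consider the part of $\Gamma_y$ lying in the closure of $U$. It has at most $F_y+2$ vertices and at most two faces outside $U$. Its faces inside $U$ are not short, by minimality. So it has at most $3(F_y+2)\le9F_y$ edges. Summing over $y$, we find that the heights of the edges of $\Gamma$ incident with $\cF$ add up to at most $9\Sigma$. The vertices on $\partial U$ have height at least $x$, so they share no match with $\cF$. By \eqref{EqArc} and Lemma \ref{LemMatch}, the arcs bordering the faces of $\cF$ have total length at most $(g+28)\Sigma$. The perimeters of these faces add up to $T\Sigma$, whence $T\le2(g+28)$. This contradiction proves the claim.

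Thus each $\Gamma_y$ has at most one short face, and so at most three times as many edges as vertices. Let $\Sigma$ now be the sum of the heights of all inner faces. By the same count, the arcs with inner faces on both sides have total length at most $9\Sigma+(g+1)\Sigma$. Hence at least $T\Sigma-2(g+10)\Sigma\ge\Sigma$ edges border an outer face.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThRel}]
Suppose that $r\in R$ is trivial in $G_{R\setminus\{r\}}$. Take a minimal diagram for $r$ over $R\setminus\{r\}$ and regard its outer face as an inner face bearing $r$. We get a reduced map without outer face, which is impossible. This proves $(ii)$.

By Proposition \ref{PropIso}, a word $w$ which is trivial in $G_S$ has area at most $|w|$ and is a consequence of relators of height at most $|w|$. So $S\mapsto G_S$ is continuous, and $G_S$ is hyperbolic when $S$ is finite. As there is no reduced spherical diagram, the presentation complex is aspherical \cite{Ger87}, and $G_S$ is torsion-free. Finally $[a,b]\ne1$ in $G_S$ because $y_0>4$. Hence $G_S$ is not cyclic, and therefore not elementary.
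\end{proof}

\section{Distances between limits}\label{SecDist}

In this section we express the metric of $Z_m$ in terms of polynomials. Let $\|P\|$ be the sum of the absolute values of the coefficients of $P$. For $P\in\Z[X]\setminus\{0\}$, put $\ell(P)=2\deg P+\|P\|$.

\begin{proposition}\label{PropDist}
Let $\xi,\xi'\in\Z_m$. If $\fL_\xi=\fL_{\xi'}$, then $\BS(m,\xi)=\BS(m,\xi')$. Otherwise, let $\ell$ be the minimum of $\ell(P)$ on the symmetric difference of $\fL_\xi$ and $\fL_{\xi'}$. Then
\[
e^{-2\ell-6}\le d\big(\BS(m,\xi),\BS(m,\xi')\big)\le e^{-2\ell-4}.
\]
\end{proposition}

\begin{proof}
Call the two groups $G$ and $G'$. The image under $\pi$ of a word does not depend on $\xi$. A word with image $P\in\Z[X]\setminus\{0\}$ has length at least $\ell(P)$: it contains at least $\|P\|$ letters $b^{\pm1}$, and the exponent sum of $a$ must reach $\deg P$ and return to $0$.

Let $w$ be trivial in $G$ but not in $G'$. By Britton's lemma, $w$ is reduced in $G$ to an element of $B$ by successive pinches of subwords $a^{-1}va$ or $ava^{-1}$, where $v$ is already known to lie in $B$. By Proposition \ref{PropHNN}, a pinch of the first kind is allowed if and only if $\pi(v)\in X\Z[X]$, and one of the second kind if and only if $\pi(v)\in\fL_\xi$. If all these pinches were allowed in $G'$, then $w$ would lie in $B\cap\ker\pi=1$ in $G'$. So some cyclic permutation of $w$ is $ava^{-1}v'$ with $P=\pi(v)\in\fL_\xi\setminus\fL_{\xi'}$. Since $\pi(v')=-XP$, we get $|w|\ge2+\ell(P)+\ell(XP)\ge2\ell+4$. This proves the first assertion and the upper bound.

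Conversely, let $P=\sum_{i\le h}c_iX^i$, of degree $h$, realize the minimum, say with $P\in\fL_\xi\setminus\fL_{\xi'}$. For $1\le j\le h$, the polynomial $\sum_{i\ge j}c_iX^{i-j}$ belongs to $\fL_\xi$, hence also to $\fL_{\xi'}$ by minimality. Therefore the word $v=b^{c_0}ab^{c_1}\cdots ab^{c_h}a^{-h}$, of length $\ell$, represents in both groups the element of $B$ with image $P$. This element lies in $H$ in $G$ but not in $G'$. The commutator $[ava^{-1},b]$ has length at most $2\ell+6$. It is trivial in $G$, and non-trivial in $G'$ by Britton's lemma.
\end{proof}

Suppose now that $\xi$ is invertible. Then
\[
\fL_\xi=\{P\in\Z[X]:P(\xi/m)\in m\Z_m\}.
\]
Indeed, $P_i(\xi/m)=ms_i$. Conversely, the leading coefficient of a polynomial in the right-hand side is divisible by $m$, so one can subtract a multiple of some $P_i$ and argue by induction on the degree.

It is convenient to reverse the polynomials and to use the parameter $\lambda=m/\xi$, which ranges over $\Lambda=m\Z_m^\times$. A \emph{test of length $h$} is a sequence $(c_0,\dots,c_{h-1})$ of integers with $c_0\neq0$, also written $Q=\sum_{i<h}c_iY^i$. Its \emph{weight} is $w(Q)=2h+\|Q\|$. We say that $\lambda$ \emph{passes} $Q$ if
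\[
Q(\lambda)\equiv0\pmod{m^h}.
\]
This means that $P=X^{h-1}Q(1/X)$ belongs to $\fL_\xi$, and we have $w(Q)=\ell(P)+2$. If $\lambda$ passes a test, it passes its initial segments. Since $\lambda$ generates the ideal $m\Z_m$, it passes for every $h$ a test
\begin{equation}\label{EqStandard}
(m,c_1,\dots,c_{h-1})\quad\text{with }0\le c_i<m .
\end{equation}

For $\lambda\ne\lambda'$, put $\delta(\lambda,\lambda')=e^{-w}$, where $w$ is the least weight of a test passed by exactly one of them. Proposition \ref{PropDist} gives $e^{-2}\delta^2\le d\le\delta^2$ and hence the following.

\begin{corollary}\label{CorDelta}
The ultrametric $\delta$ induces the $m$-adic topology on $\Lambda$, and $\dim_HZ_m^\times=\frac12\dim_H(\Lambda,\delta)$.
\end{corollary}

\section{Dimension of the set of limits}\label{SecDim}

This section is devoted to Theorem \ref{ThB}. For $\sigma>0$, put
\[
\kappa(\sigma)=\log\sum_{c\in\Z}e^{-\sigma|c|}=\log\coth(\sigma/2).
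\]
Then $D(t)=\min_{\sigma>0}(\kappa(\sigma)+\sigma t)$, the minimum being attained at $\sigma=\arsinh(1/t)$. The number of $A\in\Z^L$ with $\|A\|\le tL$ is at most $e^{(\kappa(\sigma)+\sigma t)L}$ for every $\sigma$. It is $e^{(D(t)+o(1))L}$ as $L\to\infty$, by the law of large numbers applied to the distributions proportional to $e^{-\sigma|c|}$.

The solution of $\kappa(\sigma)=2\sigma$ is $\sigma=\log\tau$. It corresponds to $t_*=1/\sinh(\log\tau)=1.543\dots$, and $D(t_*)=(2+t_*)\log\tau=2.159\dots$ lies between $\log8$ and $\log9$. Set
\[
t_m'=\min(t_m,t_*),\qquad\sigma_m=\arsinh(1/t_m'),\qquad\alpha_m=\frac{D(t'_m)}{2+t_m'} .
\]
Thus $\alpha_m/2$ is the value announced in Theorem \ref{ThB}. For all $h>0$ and $n\ge0$ we have
\begin{equation}\label{EqMin}
\min\big(h\log m,\ \kappa(\sigma_m)h+\sigma_mn\big)\le\alpha_m(2h+n).
\end{equation}
For $m\ge9$, the second term equals the right-hand side. For $m\le8$ we have $\kappa(\sigma_m)<2\sigma_m$. So $(\kappa(\sigma_m)+\sigma_mt)/(2+t)$ increases with $t$, while $\log m/(2+t)$ decreases, and both equal $\alpha_m$ at $t=t_m$. In particular
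\[
\alpha_m=\max_{t>0}\frac{\min(D(t),\log m)}{2+t},
\]
which is non-decreasing in $m$.

\begin{theorem}\label{ThDim}
We have $\dim_H(\Lambda,\delta)=\alpha_m$, and hence $\dim_HZ_m^\times=\alpha_m/2$.
\end{theorem}

\begin{corollary}\label{CorAll}
We have $\dim_HZ_m=\alpha_m/2$.
\end{corollary}

\begin{proof}
Fix a divisor $m_0$ of $m$, put $\hat m=m/m_0$, and consider the $\xi$ such that $m$ and $\xi$ generate the ideal $m_0\Z_m$. The image $\eta$ of $\xi/m_0$ in $\Z_{\hat m}$ is invertible. Dividing the recursion for the $r_i$ by $m_0$, we get $\fL_\xi=m_0\fL_\eta$, where $\fL_\eta$ is formed with respect to $\hat m$. If $\hat m=1$, these $\xi$ give a single group. Otherwise $\BS(\hat m,\eta)\mapsto\BS(m,\xi)$ is well defined and Lipschitz by Proposition \ref{PropDist}, so they give a set of dimension at most $\alpha_{\hat m}/2\le\alpha_m/2$.
\end{proof}

The following notation is used for both halves of Theorem \ref{ThDim}. For a prime $p\mid m$, let $M=M_p$ be the largest power of $p$ dividing $m$, so that $\Lambda=\prod_pM_p\Z_p^\times$. We write $\Delta^{[r]}=\Delta^{(r)}/r!$ for the divided derivatives of a polynomial. For $x\in M\Z_p^\times$, let
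\[
I_j(x,l)=\big((Y-x)^j,\,Y^l\big)\subset\Z_p[Y].
\]
Expanding a power of $x=Y-(Y-x)$ shows that
\begin{equation}\label{EqI1}
M^{l+j-1}\in I_j(x,l).
\end{equation}
As $Y$ is not a zero divisor modulo $(Y-x)^j$, we have for $i<l$
\begin{equation}\label{EqI2}
Y^i\Delta\in I_j(x,l)\ \Longrightarrow\ \Delta\in I_j(x,l-i)\ \Longrightarrow\ M^j\mid\Delta(0).
\end{equation}

\subsection{The lower bound}
Fix $t>0$ and $0<\rho<\min(D(t),\log m)$. A \emph{code of length $L\ge2$} is a set $\A$ of more than $e^{\rho L}$ polynomials $A\in\Z[Y]$ with $\deg A<L$ and $\|A\|\le tL$. Its \emph{$n$-th power} $\A^n$ is the code of length $nL$ formed by the sums $\sum_{i<n}Y^{iL}A_i$ with $A_i\in\A$.

\begin{lemma}\label{LemCode}
There are a code $\A$, of some length $L$, and $\lambda_0\in\Lambda$ such that the values $A(\lambda_0)$, $A\in\A$, are pairwise distinct modulo $m^L$.
\end{lemma}

\begin{proof}
We choose the components of $\lambda_0$ one prime at a time, changing the code as we go. Let $m'$ be the product of the $M_p$ already treated, and $x'$ the tuple of components already chosen. The induction hypothesis is that the fibres of $A\mapsto A(x')\bmod m'^L$ have at most $(m/m')^L$ elements. For $m'=1$ it holds for any code with at most $m^L$ elements, and such codes exist for large $L$. For $m'=m$ it is the lemma.

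Let $p$ be the next prime and write $m=m'Mm''$. Colour $\A$ with $m''^L$ colours so that each fibre has at most $M^L$ elements of each colour. Write $A\sim A'$ if $A,A'$ have the same colour and lie in the same fibre. We call a code coloured in this way \emph{balanced}.

Colour $\A^n$ by sequences of colours. If $A'\sim A$ in $\A^n$, then $A$ and $A'_0,\dots,A'_{i-1}$ determine the $\sim$-class of $A_i'$. Two consequences follow.
\begin{itemize}
\item At most $M^{(n-i)L}$ elements $A'\sim A$ share their first $i$ terms with $A$.
\item For these elements, $A'_i\sim A_i$.
\end{itemize}
In particular $\A^n$ is balanced, and so is any code contained in it.

Say that a balanced code is \emph{$j$-separated} if there is $x\in M\Z_p^\times$ such that $A-A'\notin I_j(x,L)$ whenever $A\sim A'$ and $A\ne A'$. By \eqref{EqI2}, our code is $j$-separated as soon as $M^j>2tL$. A $1$-separated code satisfies the induction hypothesis for $m'M$, since each fibre of the evaluation at $(x',x)$ contains at most one element of each colour. So it suffices to turn a $(j+1)$-separated code $\A$ into a $j$-separated one, for $j\ge1$.

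Let $x_0$ be the point given by $(j+1)$-separation, and put $J=I_{j+1}(x_0,L)$. Choose $x$ at random in $x_0+M^{L+j}\Z_p$ according to Haar measure. We claim that there is $C$ such that, for all $\Delta\in\Z_p[Y]\setminus J$ and all $l\ge1$,
\begin{equation}\label{EqTrans}
\operatorname{Prob}\big(\Delta\in I_j(x,l)\big)\le CM^{-l}.
\end{equation}
We may assume $l\ge L+2j$. By \eqref{EqI1}, $J$ contains $M^{L+j}$ and hence $(Y-x)^{j+1}$. So one of $\Delta^{[0]}(x),\dots,\Delta^{[j]}(x)$ is not divisible by $M^{L+j}$. If $\Delta\in I_j(x,l)$, the first $j$ of them are divisible by $M^{l-j}$. Then $\phi=\Delta^{[j-1]}$ satisfies
\[
|\phi(x)|_p\le M^{j-l},\qquad|\phi'(x)|_p>\varepsilon:=|jM^{L+j}|_p .
\]
If two such points satisfy $|x-y|_p\le\varepsilon$, then $|\phi(x)-\phi(y)|_p\ge\varepsilon|x-y|_p$, whence $|x-y|_p\le M^{j-l}/\varepsilon$. These points therefore form a set of Haar measure at most $M^{j-l}/\varepsilon^2$ in $\Z_p$. This proves \eqref{EqTrans}.

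Join two distinct elements $A\sim A'$ of $\A^n$ if $A-A'\in I_j(x,nL)$. If they first differ at the term of index $i$, then $A-A'=Y^{iL}\Delta$ with $\Delta\equiv A_i-A_i'\not\equiv0\pmod J$. By \eqref{EqI2} and \eqref{EqTrans}, they are joined with probability at most $CM^{-(n-i)L}$. So the expected degree of every vertex is at most $Cn$. For some $x$ the average degree is at most $Cn$, and Tur\'an's theorem gives an independent set with at least $|\A|^n/(Cn+1)$ elements. For large $n$ this exceeds $e^{\rho nL}$, and we have a $j$-separated code.
\end{proof}

\begin{proposition}\label{PropLower}
We have $\dim_H(\Lambda,\delta)\ge\alpha_m$.
\end{proposition}

\begin{proof}
Take $\A$, $L$, $\lambda_0$ from Lemma \ref{LemCode}, and let $Q_0$ be a test \eqref{EqStandard} of length $L$ passed by $\lambda_0$. Its coefficient $c_1$ is invertible in $\Z_m$, because $m+c_1\lambda_0\equiv0\pmod{m^2}$. For a sequence $(A_i)_{i\ge1}$ in $\A$, consider the series
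\[
Q=Q_0+\sum_{i\ge1}Y^{iL}A_i .
\]
For $x,y\in m\Z_m$, the difference $Q(x)-Q(y)$ is $x-y$ times a unit. Hence $Q$ permutes every quotient $m\Z_m/m^i\Z_m$ and has a unique zero $\lambda\in m\Z_m$. This zero depends continuously on $(A_i)$ and is congruent to $\lambda_0$ modulo $m^L$, so it lies in $\Lambda$. Let $\mathbb P$ be its law when the $A_i$ are independent and uniform.

The first $(n+1)L$ coefficients of $Q$ form a test passed by $\lambda$, of weight at most $w_n=w(Q_0)+(2+t)Ln$. Suppose that the zero $\lambda'$ of another such series $Q'$ satisfies $\delta(\lambda,\lambda')<e^{-w_n}$. Then $\lambda'$ passes this test, so $(Q-Q')(\lambda')\equiv0\pmod{m^{(n+1)L}}$. Since $\lambda'\equiv\lambda_0\pmod{m^L}$, Lemma \ref{LemCode} gives successively $A_1'=A_1,\dots,A_n'=A_n$. Thus a set of diameter less than $e^{-w_n}$ has measure at most $e^{-\rho Ln}$, and $\dim_H(\Lambda,\delta)\ge\rho/(2+t)$. Take $t=t_m'$ and let $\rho$ tend to $D(t_m')$.
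\end{proof}

\subsection{The upper bound for prime powers}

\begin{proposition}\label{PropPrime}
If $m$ is a power of a prime $p$, then $\dim_H(\Lambda,\delta)\le\alpha_m$.
\end{proposition}

\begin{proof}
Let $Q$ be a test of length $h$. Suppose that $Q(x)\equiv0\pmod{m^h}$ with $x\in\Z_p$, and let $\theta\in\overline{\Q}_p$ be a root of $Q$ nearest to $x$. Then $|Q(y)|_p\le|Q(x)|_p$ whenever $|y-\theta|_p\le|x-\theta|_p$. It follows that the solutions of the congruence form a union of at most $h$ balls of $\Z_p$, each of which is a union of cosets modulo $m^h$. (This is also true if $Q$ is constant.)

There are at most $2m^h$ balls of this kind, and at most $e^{\kappa(\sigma_m)h+\sigma_m(n-2h)}$ tests of length $h$ and weight at most $n$. By \eqref{EqMin}, the tests of weight at most $n$ involve altogether at most $n^2e^{\alpha_mn}$ balls. Two balls are nested or disjoint, so the smallest one containing $\lambda$, if there is one, determines which of these tests $\lambda$ passes. Hence $\Lambda$ is covered by $n^2e^{\alpha_mn}+1$ sets of diameter less than $e^{-n}$.
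\end{proof}

\subsection{The upper bound for $m\ge6$}
When $m$ has several prime factors, balls are replaced by products of balls, which need not be nested. The difficulty comes from tests with a nearly multiple root at some prime, which determine $\lambda$ with less precision than their length suggests. We show that the coefficients of such tests satisfy congruences which compensate for the loss.

Let $h$ be a large even integer. The letter $E$ stands for quantities which are $O(\log^2h)$, uniformly in all data depending on $h$. A \emph{solution} is a pair $(\lambda,Q)$, where $Q=(c_0,\dots,c_{h-1})$ is a test passed by $\lambda$ and $\|Q\|\le mh$.

\begin{lemma}\label{LemClass}
The solutions can be partitioned into at most $e^E$ classes, each equipped with positive integers $n_0,\dots,n_{h-1}$ satisfying $n_0\le mh$ and $n_{i+1}\mid n_i$, so that the following hold within each class.
\begin{itemize}
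\item[$(i)$] For $i<h$, the coefficients $c_0,\dots,c_{i-1}$ determine $c_i$ modulo $n_{\lfloor i/2\rfloor}$.
\item[$(ii)$] For $1\le j\le h$, the coefficients $c_0,\dots,c_{j-1}$ leave at most $e^E\prod_{i<j}(n_i/n_{j-1})$ possibilities for $\lambda$ modulo $m^j$.
\item[$(iii)$] The test $Q$ leaves at most $e^E\prod_{i<h/2}n_i$ possibilities for $\lambda$ modulo $m^h$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $h_0=\lceil\log_2(mh)\rceil$ and $\tilde Q=Q-\lambda^{-h}Q(\lambda)Y^h\in\Z_m[Y]$, so that $\tilde Q(\lambda)=0$. Fix a prime $p\mid m$, work in the $p$-component, and let $v$ be the valuation of $\overline{\Q}_p$ with $v(M)=1$. For integers $j\ge1$, set
\[
\psi(j)=\min_{r\ge0}\big(v(\tilde Q^{[r+1]}(\lambda))+rj\big).
\]
Let $\mu(j)$ be the largest $r$ attaining the minimum, and let $S(j)=v(\tilde Q^{[\mu(j)+1]}(\lambda))$, so that $\psi(j)=S(j)+j\mu(j)$. The function $\mu$ is non-increasing, $S$ is constant wherever $\mu$ is, and $\psi(j+1)\le\psi(j)+\mu(j)$. Expanding $c_0=\tilde Q(0)$ about $\lambda$ gives $\mu(1)\le\psi(1)\le v(c_0)\le h_0$. In particular $M^{\mu(1)}$ divides $c_0$, and
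\begin{equation}\label{EqPsi}
\psi(j)\le h_0^2+\sum_{0\le i<j}\mu(i+h_0).
\end{equation}
In the first two steps we fix $j$ and write $\mu=\mu(j)$, $S=S(j)$. By definition,
\begin{equation}\label{EqTaylor}
v(\tilde Q^{[r]}(\lambda))\ge S+(\mu+1-r)j\qquad(r\ge0).
\end{equation}

\emph{Step 1: for any integer $l\le h$, the numbers $\mu$, $S$ and $(c_i)_{i<l}$ determine a list of at most $h^{O(1)}M^{\max(0,\,j+S-l)}$ residues modulo $M^j$ which contains that of $\lambda$.}

Recall that $M^\mu\le mh$. If $l\le S+\mu+1$, the list of all residues will do. Otherwise, let $\phi=(\sum_{i<l}c_iY^i)^{[\mu]}$. Truncating $\tilde Q$ changes $\tilde Q^{[r]}(\lambda)$ by a multiple of $M^{l-r}$, so
\[
v(\phi'(\lambda))=S+v(\mu+1),\qquad v(\phi(\lambda))\ge\min(S+j,\,l-\mu).
\]
Since $\phi'/\phi=\sum_\theta1/(Y-\theta)$, summed over the roots of $\phi$, some root satisfies
\[
v(\lambda-\theta)\ge\min(j,\,l-\mu-S)-v(\mu+1).
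\]
There are at most $h$ roots, and each leaves at most $(\mu+1)M^{\max(0,\,j+S+\mu-l)}$ residues.

\emph{Step 2: put $l(j)=\lfloor2j+S\rfloor-\mu+1$. If $i<\min(h,l(j))$, then $\mu$, $S$, $\lambda\bmod M^j$ and $c_0,\dots,c_{i-1}$ determine $c_i$ modulo $M^\mu$.}

Let $(\lambda',Q')$ be a second solution with the same data, and assume $\mu\ge1$. By Taylor's formula, the inequalities \eqref{EqTaylor} for $\tilde Q'$ hold at $\lambda$ as well as at $\lambda'$. For $r<\mu$, their right-hand side is at least $S+2j\ge i+\mu$. So $\tilde Q$ and $\tilde Q'$ belong to the ideal $((Y-\lambda)^\mu,M^{i+\mu})$, which lies in $I_\mu(\lambda,i+1)$ by \eqref{EqI1}. Apply \eqref{EqI2} to their difference.

\emph{Step 3: the classes.}
Call \emph{checkpoints} the powers of $2$ not exceeding $h$, the integer $h$, and the integers $j$ and $j+1$ for which $j<h$ and $\mu(j)\ne\mu(j+1)$. There are $O(\log h)$ of them. To each checkpoint $j>1$, with predecessor $j^-$, we attach a label.
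\begin{itemize}
\item If $j=j^-+1$, the label records which of the $M$ lifts of $\lambda\bmod M^{j^-}$ is $\lambda\bmod M^j$.
\item Otherwise $j\le2j^-$, and $\mu,S$ are constant on $[j^-,j]$. If $l(j^-)\le h$, the label records the position of $\lambda\bmod M^j$ in the list of Step 1 for $l=l(j^-)$. This list has $h^{O(1)}$ elements, since $j+S-l(j^-)\le\mu$. If $l(j^-)>h$, the label is empty.
\end{itemize}
Put two solutions in the same class if, for every $p$, they have the same functions $\mu,S$ on $\{1,\dots,h+h_0\}$ and the same labels. These functions have at most $h_0$ jumps and take values in sets of size $h^{O(1)}$, so there are at most $e^E$ classes. Define
\[
n_i=\prod_{p\mid m}M_p^{\,\mu_p(i+h_0)} .
\]
Then $n_{i+1}\mid n_i$ and $n_0\mid c_0$.

To prove $(i)$, fix $p$ and let $j$ be the first checkpoint with $l(j)>i$; it exists because $l(h)\ge h$. We have $\lambda\equiv0\pmod M$. Going through the checkpoints in order, we see that the labels and $c_0,\dots,c_{i-1}$ determine $\lambda\bmod M^j$. By Step 2, they determine $c_i$ modulo $M^{\mu(j)}$. Now either $j=1$, or $\mu(j)=\mu(j^-+1)$ with $2j^-\le l(j^-)+h_0\le i+h_0$. In both cases $\mu(j)\ge\mu(\lfloor i/2\rfloor+h_0)$, as required.

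For $(ii)$, Step 1 with $l=j$ leaves $h^{O(1)}M^{S(j)}$ possibilities at $p$, and \eqref{EqPsi} gives
\[
S(j)\le h_0^2+\sum_{i<j}\big(\mu(i+h_0)-\mu(j-1+h_0)\big).
\]

For $(iii)$, by \eqref{EqPsi} it suffices to show that $Q$ leaves $h^{O(1)}M^{\psi(h/2)}$ possibilities at $p$. If $\mu(h/2)=0$, then $S(h)=\psi(h/2)$ and we use Step 1 with $j=l=h$. Otherwise we use Step 1 with $j=h/2$ and $l=h$, and lift in all possible ways to residues modulo $M^h$. This leaves $h^{O(1)}M^{\max(h/2,\,S(h/2))}$ possibilities, and the exponent is at most $\psi(h/2)$.
\end{proof}

\begin{proposition}\label{PropUpper}
If $m\ge6$, then $\dim_H(\Lambda,\delta)\le\alpha_m$.
\end{proposition}

\begin{proof}
Write $\sigma=\sigma_m$. As $D(1)=2\log(1+\sqrt2)<\log6$, we have $\sigma<1$ and $\alpha_m\ge D(1)/3>0.58$. Also $\kappa(3)<0.1$. Hence $\beta=1.05$ satisfies $1<\beta<2\alpha_m-\kappa(3)$.

Suppose that $\dim_H(\Lambda,\delta)>s>\alpha_m$, and let $\mathbb P$ be a Frostman measure of exponent $s$. Put $f_j(\lambda)=-\log\mathbb P(\Lambda\cap(\lambda+m^j\Z_m))$, and let $w_j(\lambda)\ge2j$ be the least weight of a test of length $j$ passed by $\lambda$. A test which separates two points of $\Lambda\cap(\lambda+m^j\Z_m)$ has length greater than $j$, and $\lambda$ passes its initial segment of length $j$. So this set has diameter at most $e^{-w_j(\lambda)}$, and
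\begin{equation}\label{EqFrost}
f_j(\lambda)\ge s\,w_j(\lambda)-O(1)\qquad\text{for all $j$ and $\lambda$.}
\end{equation}

\emph{Choice of a solution.}
Choose one point $\lambda$ in each class of $\Lambda$ modulo $m^h$, give it the mass of this class, and choose a test $Q$ of length $h$ and weight $w_h(\lambda)$ passed by it. By \eqref{EqStandard}, $(\lambda,Q)$ is a solution. The chosen solutions in some class of Lemma \ref{LemClass} form a set $\Omega$ of mass at least $e^{-E}$. Let $(n_i)$ be the associated integers.

Fix $j\le h$, reals $\gamma_i>0$ and divisors $N_i$ of $n_{\lfloor i/2\rfloor}$. Suppose that, in $\Omega$, the coefficients $(c_i)_{i<j}$ leave at most $\Pi$ possibilities for $\lambda\bmod m^j$. Put
\[
\Phi=\log\Pi+\sum_{i<j}\big(\kappa(\gamma_iN_i)+\gamma_i|c_i|\big).
\]
The sum of $e^{-\gamma|c|}$ over any residue class modulo $N$ is at most $e^{\kappa(\gamma N)}$. By Lemma \ref{LemClass}$(i)$, the sum of $e^{-\Phi}$ over the distinct pairs $((c_i)_{i<j},\lambda\bmod m^j)$ arising in $\Omega$ is therefore at most $1$. So the elements of $\Omega$ with $f_j>\Phi+u$ have total mass at most $e^{-u}$. Likewise, those with $f_h>h\log m+u$ have total mass at most $e^{-u}$.

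We apply this with the following choices:
\begin{itemize}
\item for each $j\le h$, with $N_i=n_i$, $\gamma_i=3/n_i$ and Lemma \ref{LemClass}$(ii)$;
\item for $j=h$, with $N_i=n_{\lfloor i/2\rfloor}$, $\gamma_i=\min(\sigma,3/N_i)$ and Lemma \ref{LemClass}$(iii)$.
\end{itemize}
For a suitable $u=O(\log^2h)$, the $h+2$ exceptional sets do not cover $\Omega$. Fix $(\lambda,Q)\in\Omega$ outside all of them. Then $f_h\le h\log m+E$. The first choice and \eqref{EqFrost} give
\begin{equation}\label{EqOne}
\beta j\le E+\sum_{i<j}\Big(\frac{3|c_i|}{n_i}+\log\frac{n_i}{n_{j-1}}\Big)\qquad(1\le j\le h).
\end{equation}
The second choice gives
\begin{equation}\label{EqTwo}
f_h\le E+\sum_{i<h}\Big(\kappa(\gamma_iN_i)+\tfrac12\log N_i+\gamma_i|c_i|\Big).
\end{equation}

\emph{Estimate of $f_h$.}
Put $y_i=\max(1,\sigma n_i/3)$ for $i<h$, and $y_h=1$. In \eqref{EqTwo} we have $\gamma_i=\sigma/y_{\lfloor i/2\rfloor}\le\sigma/y_i$ and $\gamma_iN_i\in[\sigma,3]$. The function $\kappa(x)+\frac12\log x$ has derivative $\frac1{2x}-\frac1{\sinh x}$, so it first decreases and then increases. Its value at $1$ is $0.77\dots$ and its value at $3$ is $0.64\dots$. As $\sigma<1$, its maximum on $[\sigma,3]$ is attained at $\sigma$. Hence
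\[
\kappa(\gamma_iN_i)+\tfrac12\log N_i\le\kappa(\sigma)+\tfrac12\log y_{\lfloor i/2\rfloor},
\]
and \eqref{EqTwo} yields
\begin{equation}\label{EqThree}
f_h\le E+\kappa(\sigma)h+\sum_{i<h}\frac{\sigma|c_i|}{y_i}+\sum_{i<h}\log y_i .
\end{equation}

We bound the last sum by means of \eqref{EqOne}. Put $W_i=y_i^{1/\beta}-1$. Multiply \eqref{EqOne} by $W_{j-1}-W_j\ge0$ and sum over $j$. This factor vanishes unless $y_i=\sigma n_i/3$ for all $i<j$, so we get
\[
\beta\sum_{i<h}W_i\le EW_0+\sum_{i<h}W_i\frac{\sigma|c_i|}{y_i}+\sum_{i<h}\ \sum_{i<j\le h}(W_{j-1}-W_j)\log\frac{y_i}{y_{j-1}} .
\]
The innermost sum is at most
\[
\int_1^{y_i}\log(y_i/y)\,d(y^{1/\beta})=\beta W_i-\log y_i .
\]
Moreover $W_i\le y_i-1$, and $EW_0\le E(mh)^{1/\beta}=o(h)$. Therefore
\[
\sum_{i<h}\log y_i\le\sum_{i<h}\sigma|c_i|\Big(1-\frac1{y_i}\Big)+o(h),
\]
and \eqref{EqThree} becomes $f_h\le\kappa(\sigma)h+\sigma\|Q\|+o(h)$.

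Together with $f_h\le h\log m+E$ and \eqref{EqMin}, this gives $f_h\le\alpha_mw_h(\lambda)+o(h)$. Since $w_h(\lambda)\ge2h$ and $s>\alpha_m$, this contradicts \eqref{EqFrost} for large $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThDim}]
Every integer $m\ge2$ is a prime power or is at least $6$. The theorem thus follows from Propositions \ref{PropLower}, \ref{PropPrime} and \ref{PropUpper} and from Corollary \ref{CorDelta}.
\end{proof}

\end{document}
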